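# Exact mobility edge and critical height of non-Hermitian Wannier-Stark lattices with finite-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-reciprocal chain in a linear potential of fixed total height $F$ has been reported to carry ergodic states, bounded by pseudo mobility edges, up to $F=4$. Here we treat this problem rigorously and for any finite hopping range, where a gauge transformation to a Hermitian chain is generally unavailable. We prove that no eigenstate is ergodic at any $F>0$. When the field-free Bloch spectrum is a simple loop, that loop is the exact mobility edge under both open and periodic boundaries. It separates exponentially localized states from Gaussian states of fractal dimension $1/2$, with a universal scaling function between them. We also bound, for every hopping, the height above which the density of states becomes insensitive to the boundaries. For every hopping whose field-free open-boundary spectrum is real, we obtain the exact criterion for this transition.

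## I. Introduction

In Anderson localization [1], a mobility edge (ME) divides the spectrum into regions whose eigenstates scale differently with the system size. A uniform field localizes particles without disorder [2], and mosaic Wannier-Stark lattices of fixed slope have no true ME [3]. If the total height $F$ of the potential is held fixed instead, a Hermitian chain has ergodic and weakly ergodic states, separated by a pseudo ME [4].

Non-reciprocal hopping [5] supplies a competing mechanism, the non-Hermitian skin effect [6]. The spectrum forms a complex loop under periodic boundary conditions (PBC), and the states pile up at one end under open boundary conditions (OBC).

This competition has been studied for nearest-neighbor hopping $e^{\pm g}$. Peng *et al.* [7] found that the critical slope is inversely proportional to the length, and located it heuristically from the range of a Bloch oscillation. Qi, Cao and Jiang [8] proposed $F=2e^{|g|+1}$ for the real-complex transition. Zhao *et al.* [9], the starting point of this work, associated the loop with ergodic states. They gave pseudo MEs as critical values of $|E|$ and found that the ergodic states end at $F=4$ for every $g$. References [8,9], like a recent study of graded hopping [10], rely on a gauge transformation that removes the non-reciprocity.

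Related results exist for other slowly varying lattices. Trefethen and Chapman [11] constructed Gaussian *approximate* eigenvectors, and Gaussian modes of linearly graded lattices were studied in Ref. [12]. A phase-space non-Bloch theory was proposed in Ref. [13], and limiting spectra of randomly perturbed tridiagonal matrices were obtained in Ref. [14]. We know of no earlier classification of all exact eigenstates, and of no exact critical height beyond nearest-neighbor hopping.

In this paper we obtain both. For the model of Ref. [9], the ME is the ellipse $e^{g+ik}+e^{-g-ik}$. The loop closes at $F_c=4\cosh\theta$, where $\theta-\tanh\theta=g$. The values $4$ and $2e^{g+1}$ are the weak and strong non-reciprocity limits of $F_c$.

Section II defines the model. Section III derives the ME, and Sec. IV describes the states on and beyond it. Section V determines the critical height, Sec. VI gives its dynamical meaning, and Sec. VII concludes.

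## II. Model

We consider $N$ sites with the single-particle Hamiltonian

$$
(H\psi)_j=\sum_{m=-p}^{q}t_m\psi_{j+m}+fj\,\psi_j,\qquad f=F/N, \tag{1}
$$

where $F>0$ is fixed as $N\to\infty$. The $t_m$ are complex, with $t_0=0$, $p,q\ge1$ and $t_{-p}t_q\neq0$. The distances $m$ with $t_m\ne0$ have no common divisor. We set $d=p+q$ and

$$
h(z)=\sum_m t_mz^m,\qquad \Gamma=\{h(e^{ik}):k\in\mathbb R\}. \tag{2}
$$

The roots of $h(z)=w$ are ordered as $|z_1(w)|\le\dots\le|z_d(w)|$. The Hatano-Nelson (HN) chain of Ref. [9] has $t_{\pm1}=e^{\pm g}$ with $g>0$.

Some results use one of the following conditions. The HN chain satisfies both.

**(S) Simple loop.** The map $k\mapsto h(e^{ik})$ traces a Jordan curve once counterclockwise with nonzero velocity, and its imaginary part has exactly two critical points. We write $\Gamma_+$ for the open right-hand arc, on which $\operatorname{Im}h$ increases. Clockwise loops reduce to this case by reflecting the chain and reversing the sign of $H$.

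**(R) Real open-boundary spectrum.** For all non-real $w$, $|z_p(w)|<|z_{p+1}(w)|$. At $F=0$ the limiting OBC spectrum is $\{w:|z_p|=|z_{p+1}|\}$ [15], so (R) says that this spectrum is real.

Below, $c$ and $C$ are positive constants independent of $N$, and *negligible* means $O(e^{-cN})$. For a normalized right eigenstate, the inverse participation ratio is $\mathrm{IPR}=\sum_j|\psi_j|^4$. The fractal dimension is $D_2=-\lim\ln\mathrm{IPR}/\ln N$.

## III. Non-Hermitian mobility edge

With $\Psi_j=(\psi_{j-p},\dots,\psi_{j+q-1})^T$, the eigenvalue equation becomes

$$
\Psi_{j+1}=T(E-fj)\Psi_j,\qquad Q_N(E)=T(E-fN)\cdots T(E-f). \tag{3}
$$

Here $T(w)$ is the companion matrix with eigenvalues $z_i(w)$. The boundary condition is

$$
B_0\Psi_1+B_1\Psi_{N+1}=0. \tag{4}
$$

For PBC, $B_0=-B_1=1$. For OBC, $B_0$ projects on the first $p$ entries and $B_1$ on the last $q$.

The spectral subspaces of $T(w)$ are spanned by Vandermonde vectors $(1,z,\dots,z^{d-1})^T$, together with their derivatives at multiple roots. The roots are nonzero, and different values of $w$ share no root. This gives two facts.

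- **(V1)** An $r$-dimensional spectral subspace projects isomorphically onto any $r$ consecutive entries.
- **(V2)** For $w\neq w'$, spectral subspaces of $T(w)$ and $T(w')$ intersect trivially if their dimensions add up to at most $d$.

We also use adiabatic decoupling, a standard tool [16] proved in Appendix A. Suppose that on a compact interval of $x=j/N$ the roots of $h(z)=E_0-Fx$ form groups of fixed size, strictly ordered in modulus at each $x$. For $E$ near $E_0$ and large $N$, the solutions of Eq. (3) then split into one subspace per group, with these properties.

- **(D1)** At site $j$, each subspace is within $O(1/N)$ of the corresponding spectral subspace of $T(E-fj)$. In a basis smooth in $x$, its one-step map is the corresponding block of $T$, up to $O(1/N)$.
- **(D2)** If the moduli of a group lie strictly between positive continuous functions $r_-(x)$ and $r_+(x)$, its solutions obey, for $j\le k$,

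$$
C^{-1}\prod_{i=j}^{k-1}r_-(i/N)\le\frac{\|\Psi_k\|}{\|\Psi_j\|}\le C\prod_{i=j}^{k-1}r_+(i/N). \tag{5}
$$

The spectrum is uniformly bounded, so it suffices to study sequences of eigenstates whose energies $E$ converge to some $E_0$.

**Result 1.** *Take any non-Hermitian hopping, with OBC or PBC.*

*(a) No eigenstate is ergodic or weakly ergodic. Each concentrates on $o(N)$ sites, and $N\cdot\mathrm{IPR}\to\infty$.*

*(b) Under (S), the ME is $\Gamma$. If $E_0$ is inside $\Gamma$, then $|\psi_j|\le Ce^{-c\min(j,N+1-j)}$ and $D_2=0$. If $E_0$ is outside $\Gamma$, the state is a Gaussian in the bulk and $D_2=1/2$.*

To prove (a), call $x\in[0,1]$ a *crossing* if $E_0-Fx\in\Gamma$. There are finitely many crossings, because $\operatorname{Im}h(e^{ik})$ is a nonconstant trigonometric polynomial. On a closed interval without crossings, no root has modulus one. Grouping the roots into those inside and outside the unit circle, Eq. (5) gives

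$$
\|\Psi_j\|\le C\left(e^{-c(j-j_1)}\|\Psi_{j_1}\|+e^{-c(j_2-j)}\|\Psi_{j_2}\|\right),\qquad j_1\le j\le j_2. \tag{6}
$$

Define *windows* as the $\delta$-neighborhoods, in $[0,1]$, of the crossings and the two ends. By Eq. (6), $\psi$ is negligible outside the windows and at every window endpoint other than $0$ and $1$. Since $\delta$ is arbitrary, (a) follows.

For (b), the argument principle shows that the unit disk contains $p+1$ roots when $w$ is inside $\Gamma$ and $p$ roots when it is outside. On $\Gamma$, there are $p$ roots strictly inside the unit circle and one simple root $\zeta(w)$ on it. Near $\Gamma$, $|\zeta|<1$ on the inner side and $|\zeta|>1$ on the outer side.

In each window, write $\Psi=\Psi^{\rm in}+\Psi^0+\Psi^{\rm out}$. The three terms belong to the roots that are inside, on, or outside the unit circle at the point defining the window. By Eq. (5), $\Psi^{\rm in}$ decays from the left end of the window and $\Psi^{\rm out}$ from the right end. Both are therefore negligible, apart from two boundary layers bounded by $C\|\Psi_1^{\rm in}\|e^{-cj}$ and $C\|\Psi_{N+1}\|e^{-c(N-j)}$.

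The component $\Psi^0$ exists only at a crossing, where (D1) gives

$$
\psi^0_{j+1}=\left[\zeta(E-fj)+O(1/N)\right]\psi^0_j. \tag{7}
$$

Up to a factor $e^{o(N)}$, it decreases while $E_0-Fx$ is inside $\Gamma$ and increases while it is outside. The point $E_0-Fx$ moves leftward as $x$ grows, so there are three kinds of crossing.

- At an *exit* through the left arc, $|\psi^0|$ has a minimum. It is bounded by its values at window endpoints other than $0$ and $1$, so it is negligible.
- At a *tangency* with the top or bottom of $\Gamma$, $|\psi^0|$ is bounded by its value at the right end of the window.
- At an *entry* through $\Gamma_+$, $|\psi^0|$ has a maximum. There is at most one entry.

If $E_0$ is inside $\Gamma$, only an exit can occur. Only the boundary layers survive, which proves the exponential bound.

If $E_0$ is not inside $\Gamma$, then $\Psi_1^{\rm in}$ lies in a space of dimension $p$. Up to a negligible term, $\Psi_{N+1}$ lies in a space of dimension at most $q$. These spaces converge to spectral subspaces of $T(E_0)$ and $T(E_0-F)$. Applying (V1) for OBC or (V2) for PBC to Eq. (4) yields

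$$
\|\Psi_1^{\rm in}\|+\|\Psi_{N+1}\|\le C\|\Psi_1^0\|+O(e^{-cN}), \tag{8}
$$

where $\Psi_1^0=0$ unless $x=0$ is a crossing.

If there were no entry in $[0,1)$, then $\Psi^0_1$ would be negligible. By Eq. (8), so would $\Psi_{N+1}$ and then all of $\psi$, contradicting normalization. Hence there is an entry $x_0\in[0,1)$, and any other crossing is an exit. Extending the $\psi^0$ of the entry window by zero, we have

$$
\psi_j=\psi_j^0+O\!\left(\|\Psi_1^0\|e^{-c\min(j,N+1-j)}\right)+O(e^{-cN}). \tag{9}
$$

The next section evaluates $\psi^0$ and completes the proof of (b).

## IV. The multiple states

Let $E_0$ lie on or outside $\Gamma$, and write $E_0-Fx_0=h(e^{ik})$. Define

$$
v=\frac{d\,h(e^{ik})}{dk},\qquad b=\frac{F\operatorname{Im}v}{|v|^2}>0.
$$

Let $x_*$ be the real number for which $E-Fx_*\in\Gamma_+$. Then $x_*\to x_0$, and $Fx_*$ is the signed horizontal distance of $E$ from the ME.

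**Result 2.** *Assume (S), and let $x_*\sqrt{bN}\to\xi\in(-\infty,+\infty]$. The state is asymptotically the Gaussian $|\psi_j|^2\propto e^{-b(j-Nx_*)^2/N}$, cut off at the left end of the chain, and*

$$
\mathrm{IPR}=\sqrt{\frac{b}{2\pi N}}\,\left[\frac{2\operatorname{erfc}(-\sqrt2\,\xi)}{\operatorname{erfc}(-\xi)^2}+o(1)\right]. \tag{10}
$$

*For $E_0$ outside $\Gamma$, $\xi=+\infty$ and the bracket tends to $1$.*

Differentiating $h(\zeta)=E-Fx$ gives $d\ln\zeta/dx=-iF/v$ at the crossing. Its real part is $-b$. Put $n=j-Nx_*$ and $y=n\sqrt{b/N}$. Summing the logarithm of Eq. (7) gives

$$
\ln|\psi^0_j|=\text{const}-\tfrac12[1+o(1)]\,y^2+O\!\left(\frac{|n|^3}{N^2}+\frac{|n|+1}{N}\right). \tag{11}
$$

The profile thus tends to $e^{-y^2/2}$ at bounded $y$. For small $\delta$, it is bounded by $Ce^{-y^2/4}$ throughout the window.

The boundary layers in Eq. (9) contribute $O(N^{-1/2})$ to the squared norm and $O(N^{-1})$ to the IPR. Dominated convergence then gives

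$$
\mathrm{IPR}\simeq\sqrt{b/N}\,\int_{-\xi}^\infty e^{-2y^2}dy\Big/\Big(\int_{-\xi}^\infty e^{-y^2}dy\Big)^2,
$$

which is Eq. (10).

There are therefore three kinds of state: boundary states inside $\Gamma$, bulk Gaussians outside it, and truncated Gaussians within $O(N^{-1/2})$ of it. The scaling function in Eq. (10) does not depend on the hopping, the height or the boundary condition.

For the open HN chain the energies are real, and the ME is $E_c=2\cosh g$. This is the first of the four critical values listed in Ref. [9]. Above it, the states are centered at $x_*=(E-E_c)/F$ and have $\mathrm{IPR}\simeq\sqrt{F/(4\pi N\sinh g)}$. On the ring the ME is an ellipse in the complex plane, and the states inside it are bound to the potential step between sites $N$ and $1$.

## V. Critical height of the ladder

Let $\mu_N^{\rm P}$ and $\mu_N^{\rm O}$ be the normalized eigenvalue distributions under PBC and OBC. Put $W(z)=\sum_{m\neq0} t_mz^m/m$. For real $u$ and $X$, define

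$$
\alpha_\pm(u)=\inf_{\mathcal C}\max_{z\in\mathcal C}\left[\pm\operatorname{Re}W(z)-u\ln|z|\right],\qquad
\Lambda(X)=\sup_{u}\left[\alpha_+(u)+\alpha_-(X-u)\right], \tag{12}
$$

where $\mathcal C$ runs over closed curves winding once around the origin. Let $\Omega(s)$ be the maximum minus the minimum of $\operatorname{Re}W$ on $|z|=e^s$. Choosing this circle for $\mathcal C$ gives

$$
\Lambda(X)\le\Omega(s)-sX\qquad\text{for all real }s. \tag{13}
$$

**Result 3.** *Let $\Lambda_*=\max\{\Lambda(F),\Lambda(-F)\}$.*

*(a) For any hopping, $\Lambda_*<0$ implies $\mu_N^{\rm P}-\mu_N^{\rm O}\to0$ weakly. In particular, this holds whenever $F>\max_\pm\inf_{s>0}\Omega(\pm s)/s$.*

*(b) Under (R), the criterion is sharp. The measures $\mu_N^{\rm O}$ converge to a measure on the real axis. On the ring, $N^{-1}\sum_n|\operatorname{Im}E_n|$ tends to zero if $\Lambda_*<0$ and has a positive lower limit if $\Lambda_*>0$.*

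**Result 4.** *In each class below, the ring has a complex bulk spectrum for $F<F_c$ and a real one for $F>F_c$, in the sense of Result 3(b), with*

$$
F_c=\min_{s>0}\frac{\Omega(s)}{s}. \tag{14}
$$

*(i) $t_m=\tau_{|m|}e^{mg}$, where $g>0$, $\tau_m\ge0$, and $\tau_m=0$ for even $m$.*

*(ii) Hoppings obeying (S) and (R) for which $\operatorname{Re}W$ attains its maximum and its minimum only once on each circle $1\le|z|\le e^{s_*}$, where $s_*$ is a minimizer in Eq. (14). This class contains every sufficiently small real perturbation, of fixed range, of the HN chain.*

For the HN chain, $\Omega(s)=4\sinh(s+g)$ for $s>0$. The minimum lies at $s=\tanh(s+g)$, so

$$
F_c=4\cosh\theta,\qquad\theta-\tanh\theta=g. \tag{15}
$$

Thus $4<F_c<2e^{g+1}$. At small $g$, $F_c\simeq4+2(3g)^{2/3}$, and at large $g$, $F_c\simeq2e^{g+1}$. For $g=0.1$, $F_c\approx5.06$, compared with $4$ [9] and $6.01$ [8].

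We now prove Result 3. Result 4 is deduced from it in Appendix C.

### A. From the transfer matrix to the spectrum

Regard the $N$ bulk equations and Eq. (4) as a linear system in $N+d$ unknowns. Eliminating either the $d$ outer unknowns or the last $N$ unknowns gives the duality (cf. Ref. [17])

$$
|\det(E-H)|=|t_q|^N|\det(B_0+B_1Q_N)|=e^{N\ell_N(E)}\chi(L_N(E)). \tag{16}
$$

Here $e^{N\ell_N}=|t_q|^N\prod_i(1+\sigma_i^2)^{1/2}$, with $\sigma_i$ the singular values of $Q_N$, and $L_N\subset\mathbb C^{2d}$ is the graph of $Q_N$. The function $\chi(L)$ is the modulus of the determinant of $(B_0,B_1)$ on an orthonormal basis of the $d$-plane $L$. It is continuous and bounded.

Pass to a subsequence along which $\mu_N^{\rm P}$ and $\mu_N^{\rm O}$ converge, and let $\Phi^{\rm P}$ and $\Phi^{\rm O}$ be the potentials $\int\ln|E-E'|\,d\mu(E')$ of the limits. For $\Phi_N=N^{-1}\ln|\det(E-H)|$, standard potential theory [18] gives two facts. First, $\Phi_N\to\Phi$ in $L^1_{\rm loc}$, hence almost everywhere along a further subsequence. Second, $\limsup\Phi_N(E_N)\le\Phi(E)$ whenever $E_N\to E$. The first fact and Eq. (16) give

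$$
\Phi^{\rm P}(E),\ \Phi^{\rm O}(E)\le\liminf\ell_N(E)\quad\text{for almost every }E. \tag{17}
$$

For the reverse bound we must exclude an exponentially small $\chi$. The linear potential provides the exact identity $Q_N(E+f)=T(E-F)^{-1}Q_N(E)T(E)$, that is,

$$
L_N(E+f)=M(E)^{-1}L_N(E),\qquad M(E)=T(E)\oplus T(E-F). \tag{18}
$$

Each such step changes $\ell_N$ by $O(1/N)$.

Call $E$ *generic* if the $2d$ eigenvalues of $M(E)$ have distinct moduli. Almost every $E$ is generic. Otherwise the ratio of two locally analytic roots would be a constant $\omega$ of modulus one, and $h(\omega z)-h(z)$ would be identically $0$ or $\pm F$. This Laurent polynomial has no constant term, so it would vanish. That forces $\omega=1$, and the two roots would coincide.

Let $E_N\to E$ with $E$ generic, and let $L$ be a limit point of $L_N(E_N)$. Writing a basis of $L$ in echelon form shows that $M(E)^{-n}L$ converges, as $n\to\infty$, to a span of $d$ eigenvectors. Under PBC, $\chi$ is nonzero on any such span by (V2). Hence there is a fixed $n$ for which $\chi(L_N(E_N+nf))$ stays bounded away from zero along the corresponding subsequence. The second fact above now gives

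$$
\Phi^{\rm P}(E)\ge\limsup\ell_N(E_N). \tag{19}
$$

By (V1), the same bound holds for $\Phi^{\rm O}$ if every limit point is *split*, meaning $L=L'\oplus L''$ with $\dim L'=p$ and $\dim L''=q$. This is because $M(E)$ preserves split planes.

### B. Insensitivity to the boundaries for $\Lambda_*<0$

Let $H_\infty$ be Eq. (1) on $\ell^2(\mathbb Z)$, and let $(S\psi)_j=\psi_{j+1}$. Since $[W(S),\hat\jmath]=h(S)$, we have $H_\infty=e^{W(S)/f}(f\hat\jmath)e^{-W(S)/f}$. Expanding $e^{\pm W(z)/f}=\sum_na_n^\pm z^n$, the Green function at non-real $E$ is

$$
G_{jk}(E)=\sum_n\frac{a^+_{n-j}\,a^-_{k-n}}{E-fn}. \tag{20}
$$

Appendix B proves that

$$
\lim_{N\to\infty} f\ln\max_{|l\mp N|\le2d}\sum_n|a_n^+a_{l-n}^-|=\Lambda(\pm F), \tag{21}
$$

and that single terms with bounded $fn$ come arbitrarily close to this rate.

Let $V_-$ and $V_+$ be the spaces of solutions that are square-summable at $-\infty$ and $+\infty$. Far to the left, the diagonal term dominates the hopping. Any $q$ consecutive values there extend uniquely to a solution that is square-summable at $-\infty$. Thus $\dim V_-=q$, and likewise $\dim V_+=p$.

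Take $\psi\in V_-$ and set it to zero for $j>N$. Applying $E-H_\infty$ produces a source on $N-q<k\le N+p$, of size at most $C\|\Psi_{N+1}\|$. Applying $G$ and using Eq. (21) gives the first of the bounds

$$
\|\Psi_1\|\le e^{[\Lambda(F)+o(1)]/f}\|\Psi_{N+1}\|\ \text{ on }V_-,\qquad
\|\Psi_{N+1}\|\le e^{[\Lambda(-F)+o(1)]/f}\|\Psi_1\|\ \text{ on }V_+. \tag{22}
$$

The second follows by cutting at the other end.

If $\Lambda_*<0$, Eq. (22) shows that every limit point of $L_N(E)$ is split. Equations (17) and (19) then give $\Phi^{\rm P}=\Phi^{\rm O}$ almost everywhere, so the limiting measures coincide. This proves Result 3(a).

### C. Complex spectrum for $\Lambda_*>0$

Assume (R) and let $E$ be non-real. Decoupling then applies on every compact interval, with the $p$ smallest and $q$ largest roots as the two groups.

On the chain, we may take the two decoupled subspaces to be $V_+$ and $V_-$. To see this, consider $x=-R$ with $R$ large and fixed. By diagonal dominance, the first $p$ entries of a vector in $V_-$ have relative size $O(1/R)$ there. The $p$ smallest roots are close to zero, so their spectral subspace is close to the span of the first $p$ coordinate vectors. The two spaces are therefore transverse, and Eq. (5) drives $V_-$ exponentially toward the dominant subspace as $j$ increases. The argument for $V_+$ starts from $x=R$.

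In uniformly well-conditioned bases we thus have $Q_N=Q^<\oplus Q^>$ on $V_+\oplus V_-$, with $\|Q^<\|\,\|(Q^>)^{-1}\|$ negligible. By (V1), the OBC determinant $|\det(B_0+B_1Q_N)|$ is within a bounded factor of $|\det Q^>|$. Property (D1) then gives

$$
\Phi^{\rm O}(E)=\ln|t_q|+\int_0^1\sum_{i>p}\ln|z_i(E-Fx)|\,dx. \tag{23}
$$

This function is harmonic off the real axis and independent of the subsequence. Hence $\mu_N^{\rm O}$ converges to a real measure. Together with Result 3(a), this settles the case $\Lambda_*<0$.

Now let $\Lambda=\Lambda(F)>0$. Fix $\epsilon>0$ with $\pi\epsilon+\epsilon^2<\Lambda/4$, such that almost every point of the lines $\operatorname{Im}E=\pm\epsilon$ is generic. By Eq. (21), for some $|k-N|\le2d$ and some bounded $fn$, the residue of $G_{0k}$ at $E=fn$ has modulus at least $e^{\Lambda/(2f)}$.

The function $G_{0k}(E)\sin(\pi E/f)\,e^{-(E-fn)^2/f}$ is entire and vanishes at infinity in the strip $|\operatorname{Im}E|\le\epsilon$. The maximum principle gives a point $E_N$ on the boundary of the strip with

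$$
f\ln|G_{0k}(E_N)|\ge\Lambda/4+(\operatorname{Re}E_N-fn)^2. \tag{24}
$$

Since $|G_{0k}|\le\epsilon^{-1}e^{\Omega(0)/f}$ on that boundary, the points $E_N$ are bounded.

The column $\psi_j=G_{jk}(E_N)$ has $\Psi_k\in V_-$, $\Psi_{k+1}\in V_+$ and $\|\Psi_{k+1}-T\Psi_k\|=1/|t_q|$. The spaces $V_\pm$ are uniformly transverse, so $\|\Psi_k\|\le C$. There is thus a solution in $V_-$ that is bounded at site $N+1$ and exponentially large at site $0$. Hence $\|(Q^>)^{-1}\|\ge e^{cN}$.

Dropping the smallest singular value of $Q^>$ from the product that defines $\ell_N$ gives

$$
\ell_N(E_N)\ge\Phi^{\rm O}(E_N)+c-o(1). \tag{25}
$$

If instead $\Lambda(-F)>0$, the mirror argument with $G_{Nk}$ and $|k|\le2d$ gives $\|Q^<\|\ge e^{cN}$. Including this singular value again yields Eq. (25).

Along a subsequence, $E_N$ converges. Shifting $E_N$ by multiples of $f$ through an arbitrarily small distance makes the limit $E$ generic. By Eq. (18), this changes $\ell_N$ arbitrarily little. Equation (19) then gives $\Phi^{\rm P}(E)>\Phi^{\rm O}(E)$.

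The two limiting measures have the same moments $\int E^m d\mu$, because the traces of $H^m$ under PBC and OBC differ by $O(1)$. If the PBC limit were supported on the real axis, the two measures would therefore coincide. So every PBC limit has weight off the real axis, which proves Result 3(b).

For the HN chain the same formulas give the whole spectrum:

$$
\Phi^{\rm O}=\gamma,\qquad\Phi^{\rm P}=\max(\gamma,g),\qquad\gamma(E)=\int_0^1\operatorname{Re}\operatorname{arccosh}\frac{E-Fx}{2}\,dx. \tag{26}
$$

The first identity is known [19], and the second has the form found for random potentials by Goldsheid and Khoruzhenko [20]. The loop is the curve $\gamma(E)=g$. For $F=4\cosh\theta$, the minimum of $\gamma$ is $\gamma(F/2)=\theta-\tanh\theta$, which confirms Eq. (15).

The Lyapunov exponent $\gamma-g$ vanishes on the loop only because growth on one part of the ring cancels decay on another. This is why a vanishing exponent does not signal ergodicity here.

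## VI. Dynamical fingerprint

The propagator of the unbounded ladder is

$$
K_l(t)=\langle0|e^{-itH_\infty}|l\rangle=\sum_na_n^+a_{l-n}^-e^{-ifnt}.
$$

Its maximum modulus over time lies between the largest of its Fourier coefficients and the sum of their moduli. Equation (21) therefore gives

$$
\lim_{N\to\infty}\frac1N\ln\max_{t,\ |l\mp N|\le2d}|K_l(t)|=\frac{\Lambda(\pm F)}{F}. \tag{27}
$$

Under (R), the ring thus has a complex bulk spectrum when a Bloch oscillation exponentially amplifies a signal across $N$ sites. It has a real bulk spectrum when the signal is exponentially attenuated in both directions.

For the HN chain, $|K_N|=e^{gN}|J_N(4f^{-1}\sin(ft/2))|$ [7]. Debye's estimate $J_N(N\operatorname{sech}\theta)=e^{-N(\theta-\tanh\theta)+o(N)}$ then reproduces Eq. (15). The criterion of Peng *et al.* is therefore exact when the oscillation range is defined by this growth rate.

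## VII. Conclusion

Non-Hermitian hopping of finite range leaves no ergodic state in a finite-height Wannier-Stark lattice. For simple Bloch loops, the pseudo MEs of Ref. [9] are replaced by one exact edge, the field-free spectrum $\Gamma$, across which $D_2$ changes from $0$ to $1/2$. The closing of the spectral loop is a separate transition, governed by the sign of $\Lambda_*$.

Several questions remain open. For Bloch curves that violate (S), we have not determined which of the competing crossings carries a given state. Without (R), we have proved only that $\Lambda_*<0$ is sufficient for boundary insensitivity. Results 3 and 4 concern the density of states, so they leave open the behavior of $o(N)$ eigenvalues, as well as the borderline case $\Lambda_*=0$.

## Appendix A: Decoupling of the transfer matrix

The spectral projections of the groups are smooth in $x$, so $T$ is block diagonal in a smooth basis. Suppose a block has its spectrum in $r_-<|z|<r_+$. Rescaling its Jordan form gives an inner product in which its singular values also lie strictly between $r_-$ and $r_+$. This condition on the inner product is open and convex. A partition of unity therefore gives a choice that is smooth in $x$ and valid for all $E$ near $E_0$.

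For two groups, the one-step map in such a basis is $\operatorname{diag}(T_1,T_2)+O(1/N)$, and we can arrange $\|T_1\|\,\|T_2^{-1}\|\le\kappa<1$. It sends the graph $\{(Yw,w)\}$ of a matrix with $\|Y\|\le1$ to a graph with

$$
\|Y'\|\le\kappa\|Y\|+C/N.
$$

Starting from $Y=0$ at the left end gives an invariant subspace with $\|Y\|=O(1/N)$ at every site. The inverse maps, started at the right end, give the complementary subspace.

For more groups, we apply this construction at each gap in modulus and intersect the resulting subspaces. On the subspace of group $a$, the one-step map is $T_a+O(1/N)$. This is (D1), and multiplying the bounds on its singular values gives (D2).

## Appendix B: Growth rate of the Wannier-Stark amplitudes

Minimax contours are a familiar tool for coefficient asymptotics [21]. We give a direct proof of Eq. (21).

*Upper bound.* For each fixed $\mathcal C$, Cauchy's formula gives

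$$
|a_n^\pm|\le C_{\mathcal C}\exp\Big\{f^{-1}\max_{\mathcal C}\left[\pm\operatorname{Re}W-fn\ln|z|\right]\Big\}.
$$

The maximum is continuous in $fn$. On a compact range of $fn$, finitely many pairs of curves therefore give $|a_n^+a^-_{l-n}|\le Ce^{[\Lambda(\pm F)+\eta]/f}$, for any $\eta>0$. Using the circles $|z|=e^{\pm1}$ for $a^+$ and $|z|=1$ for $a^-$ gives $|a_n^+a^-_{l-n}|\le e^{C/f-|n|}$, which controls the terms with large $|fn|$.

*Lower bound.* Fix $u$ and $\eta>0$, and let $\varphi=\operatorname{Re}W-u\ln|z|$. The open set $\{\varphi<\alpha_+(u)\}$ contains no loop around the origin. By planar duality, $\{\varphi>\alpha_+(u)-\eta\}$ contains a path across any annulus $1/R\le|z|\le R$.

For large $R$, the leading monomials of $W$ dominate $\varphi$ and its angular derivatives on the boundary circles. We extend the path uphill along each circle to a local maximum, and then radially. This gives a path $\mathcal P$ from $0$ to $\infty$ on which $\varphi\ge\alpha_+(u)-\eta$. At its two ends, $\operatorname{Re}W$ grows like $|z|^{-p}$ and $|z|^q$.

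For an integer $n=u/f+O(1)$, set $A(z)=\sum_{m>n}a_m^+z^m$. Along $\mathcal P$, the function $Ae^{-W/f}$ runs from $0$ to $1$. Therefore

$$
f=\int_{\mathcal P}(fzA'-hA)\,e^{-W/f}\,\frac{dz}{z}.
$$

The coefficients obey $fma_m^+=\sum_rt_ra^+_{m-r}$. The coefficient of $z^m$ in $fzA'-hA$ is thus $\sum_rt_ra^+_{m-r}(\mathbf 1_{m>n}-\mathbf 1_{m-r>n})$, which involves only indices within $d$ of $n$. Estimating the integral gives

$$
f\le C\max_{|m-n|\le d}|a_m^+|\;e^{-[\alpha_+(u)-\eta]/f}.
$$

The same argument applies to $a^-$ near the index $\pm N-n$. Multiplying the two bounds and optimizing over $u$ proves Eq. (21) and the statement about single terms.

## Appendix C: Closed form of the critical height

Let $z_+$ and $z_-$ be points where $\operatorname{Re}W$ attains its maximum and minimum on $|z|=e^s$. For $z=e^{s+ik}$ we have $\partial_k\operatorname{Re}W=-\operatorname{Im}h$ and $\partial_s\operatorname{Re}W=\operatorname{Re}h$. Thus $u=h(z_+)$ is real, and $z_+$ is a critical point of the harmonic function $\varphi=\operatorname{Re}W-u\ln|z|$.

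At a critical point, $\varphi$ has directions of ascent on both sides of the circle. The corresponding components of $\{\varphi>\varphi(z_+)\}$ do not meet the circle, and by the maximum principle they reach $0$ and $\infty$. Every loop around the origin meets one of them or passes through $z_+$. Hence $\alpha_+(u)=\varphi(z_+)$. Treating $z_-$ in the same way shows that

$$
\Lambda(X)=\Omega(s)-sX\qquad\text{for }X=h(z_+)-h(z_-). \tag{C1}
$$

*Class (i).* The symbol is real on $|z|=e^{-g}$, so (R) holds by the argument principle. For $s\ge-g$ we may take $z_\pm=\pm e^s$, which gives

$$
\Omega(s)=4\sum_{m>0}\frac{\tau_m}{m}\sinh[m(s+g)],\qquad h(z_+)-h(z_-)=4\sum_{m>0}\tau_m\cosh[m(s+g)].
$$

Equation (C1) thus covers all $X\ge4\sum\tau_m$. On the circle $s=-g$, $\operatorname{Re}W$ vanishes, so any two points serve as $z_\pm$. This covers the smaller positive $X$.

With Eq. (13), it follows that $\Lambda(F)=\min_s[\Omega(s)-sF]$ for all $F>0$. This is positive for $F<F_c$ and negative for $F>F_c$. Also $\Lambda(-F)\le-gF<0$, by Eq. (13) at $s=-g$. Result 3(b) now applies.

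*Class (ii).* Uniqueness of the extrema makes $\Omega$ continuously differentiable on $[0,s_*]$, with $\Omega'=h(z_+)-h(z_-)$. Moreover $\Omega(0)>0$ and $\Omega'(s_*)=F_c$. There are three ranges of $F$.

- For $F>F_c$, Eq. (13) gives $\Lambda(F)<0$. Condition (S) implies $|z_p(w)|<1$ for all $w$, so $Q_N$ contracts $V_+$ exponentially. This replaces the second bound in Eq. (22), and Sec. V B applies.
- For $\Omega'(0)\le F<F_c$, we have $F=\Omega'(s)$ for some $s\in[0,s_*]$. Equation (C1) gives $\Lambda(F)=\Omega(s)-sF>0$.
- For $F<\Omega'(0)$, note that $\Omega'(0)$ is the length of the real chord of $\Gamma$. There is then a generic non-real $E$ with $E-Fx$ inside $\Gamma$ for all $x\in[0,1]$. Since $|z_{p+1}|<1$ along this segment, decoupling at the unit circle gives $\lim\ell_N(E)>\Phi^{\rm O}(E)$. Equation (19) and the moment argument of Sec. V C show that the spectrum is complex.

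*Perturbed HN chains.* Consider a small real perturbation of fixed range. Condition (S) persists, and so does uniqueness of the extrema for bounded $s\ge0$, because both are stable under $C^2$-small changes of these nondegenerate functions. The first Fourier coefficient gives $\Omega(s)\ge|t_1e^s-t_{-1}e^{-s}|$, so $s_*$ stays bounded.

It remains to check (R). For $|w|>3$, Rouché's theorem shows that the circle $|z|=e^{-g}$ separates $z_p$ from $z_{p+1}$. For $|w|\le3$, it places both roots in the annulus $1/4<|e^gz|<4$. If their moduli agree, write them as $\rho e^{\pm ik}$ with $\rho$ complex and $k$ real. Then

$$
\sum_mt_m\rho^m\,\frac{\sin mk}{\sin k}=0,
$$

with the limiting form at a double root. Uniformly in $k$, the left side is close to $e^g\rho-e^{-g}/\rho$. It therefore has just two zeros in the annulus, one near each of $\pm e^{-g}$, and they are real because the coefficients are real. So $z_p$ and $z_{p+1}$ are complex conjugates and $w$ is real, which proves (R).
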